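\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Glob}{\mathfrak{G}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Globalization beyond the slice map property]{Globalization of partial coactions beyond the slice map property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kraken, Quast and Timmermann proved that an injective, regular partial coaction of a $C^*$-quantum group with the slice map property has a unique minimal dilation, and they left open whether the slice map property is needed. We show that it is never needed for uniqueness, and we construct a locally compact quantum group for which existence fails. On the other hand, we determine which partial coactions have a minimal dilation for large classes of quantum groups, including non-exact ones. For the reduced $C^*$-algebra of a discrete group, these are precisely the injective ones. For a compact quantum group of Kac type, they are the injective, weakly continuous ones. We also show that regularity is not automatic, even in the nuclear case.
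\end{abstract}

\maketitle

\section{Introduction}

A partial action becomes much easier to study once it has been realized as the restriction of a global one. For groups acting on spaces and on $C^*$-algebras, this problem was analysed by Abadie \cite{abadie}; see also \cite{exel}. For partial coactions of Hopf algebras, Alves and Batista showed that it always has a solution \cite{alves}.

Kraken, Quast and Timmermann \cite{kqt} took up the problem for $C^*$-quantum groups $(A,\Delta)$. If $A$ has the slice map property, then every injective, regular partial coaction has a minimal dilation, unique up to isomorphism \cite[Theorem 9.6, Corollary 9.14]{kqt}. The summary in their introduction also lists weak continuity as a hypothesis, but these two results do not assume it. The slice map property implies exactness, so it already excludes the duals of some discrete groups. Its necessity is raised as a question in \cite{kqt}, and we know of no later work on that question.

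In this article, we first remove the slice map property from the uniqueness statement in general, and from the existence statement for two classes of quantum groups. The conditions that remain are necessary and sufficient.

\begin{theoremA}
Let $\delta$ be a partial coaction of a $C^*$-quantum group $(A,\Delta)$.
\begin{enumerate}
\item Up to isomorphism, $\delta$ has at most one minimal dilation. If it has one, then it is injective and regular.
\item Suppose that there is a morphism of $C^*$-bialgebras from $A$ to $C^*_r(\Gamma)$ for some discrete group $\Gamma$. Then $\delta$ has a minimal dilation if and only if it is injective and regular.
\item If $A=C^*_r(\Gamma)$ for a discrete group $\Gamma$, then $\delta$ has a minimal dilation if and only if it is injective.
\item If $(A,\Delta)$ is compact and of Kac type, then $\delta$ has a minimal dilation if and only if it is injective and weakly continuous.
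\end{enumerate}
\end{theoremA}

Part (2) applies, for example, to $C^*_r(G)$ whenever the locally compact group $G$ has an open, amenable, normal subgroup. Our second result shows that in the general existence theorem \cite[Theorem 9.6]{kqt}, neither the slice map property nor regularity can be omitted, even for locally compact quantum groups.

\begin{theoremB}
\begin{enumerate}
\item There is a locally compact quantum group with an injective, regular partial coaction on a unital $C^*$-algebra that has no minimal dilation.
\item There is an amenable locally compact group $G$ and a counital, hence injective and weakly continuous, partial coaction of the nuclear $C^*$-algebra $C^*_r(G)$ that is not regular and has no minimal dilation.
\end{enumerate}
\end{theoremB}

The partial coaction in Theorem B(1) is not weakly continuous. Outside the cases covered by Theorem A and \cite{kqt}, we do not know whether injectivity, regularity and weak continuity together always suffice.

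Several tools come from earlier work. The candidate for the dilation and the main step towards uniqueness are taken from \cite{kqt}. In the Kac case we use the well-known conditional expectation onto the image of the comultiplication, see \cite{ruan}; for global coactions of discrete groups, the resulting density statement is due to Baaj and Skandalis \cite[\S7]{bs}. The first counterexample uses ghost projections as in \cite{hls} and Osajda's groups containing expanders \cite{osajda}. The second uses a compact ring whose units have positive measure and empty interior, as in the adelic examples of \cite{bsv}.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:minimal} contains the proof of uniqueness and a general criterion for existence. We verify this criterion for quantum groups of Kac type in Section \ref{sec:kac}, and we dispense with weak continuity for discrete groups in Section \ref{sec:discrete}. The counterexamples are constructed in Sections \ref{sec:slice} and \ref{sec:regular}.

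\section{Preliminaries}\label{sec:prelim}

\subsection*{Conventions and notation}
We follow the terminology of \cite{kqt}. Brackets $[\,\cdot\,]$ denote closed linear spans, tensor products of $C^*$-algebras are minimal, and groups are second countable. The \emph{slices} of $y\in B\otimes A$ are the elements $(\id\otimes\omega)(y)$ with $\omega\in A^*$. We say that $A$ has the \emph{slice map property} if such a $y$ lies in $B_0\otimes A$ whenever all its slices lie in a $C^*$-subalgebra $B_0\subseteq B$.

Two elementary facts will be used repeatedly. The slices of $y$ by a bounded set of functionals form a relatively compact set. By the Hahn--Banach theorem, the slices by a set of functionals that separates the points of $A$ have the same closed span as all slices.

\subsection*{$C^*$-quantum groups}
Let $(A,\Delta)$ be a $C^*$-quantum group, given by a modular multiplicative unitary $W\in M(\hat A\otimes A)$ on $H\otimes H$. Then $\Delta(a)=W(a\otimes1)W^*$, the operators $(\id\otimes\omega)(W)$ with $\omega\in\mathcal B(H)_*$ are dense in the $C^*$-algebra $\hat A$, and $[\Delta(A)(A\otimes 1)]=A\otimes A$. An anti-Heisenberg pair \cite[\S2]{kqt} provides a faithful nondegenerate representation $\pi$ of $A$ on a Hilbert space $H_\pi$ and a unitary $V\in M(A\otimes\mathcal K(H_\pi))$ such that
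\begin{equation}\label{eq:V}
(\id\otimes\pi)\Delta(a)=V(1\otimes\pi(a))V^*\qquad(a\in A).
\end{equation}
Comparing the two formulas for $\Delta$, we see that $\pi$ and the identity representation on $H$ have unitarily equivalent amplifications. We also need that invariant elements are constant, that is, $A''\cap\hat A'=\C$. This is the theorem of \cite[\S2]{mrw}, applied to $A$ with the flipped comultiplication.

\subsection*{Partial coactions and dilations}
A \emph{partial coaction} on a $C^*$-algebra $C$ is a strict $*$-homomorphism $\delta\colon C\to M(C\otimes A)$ such that $\delta(C)(1\otimes A)\subseteq C\otimes A$ and
\begin{equation}\label{eq:coass}
(\delta\otimes\id)\delta(c)=(p\otimes1)\alpha(\delta(c)),\qquad\text{where } p:=\delta(1),\quad \alpha:=\id_C\otimes\Delta .
\end{equation}
By strictness, this identity extends to $c\in M(C)$. For $\omega\in A^*$, $c\in M(C)$ and $x\in M(C\otimes A)$, let
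\[
\omega\triangleright c:=(\id\otimes\omega)\delta(c),\qquad \omega*x:=(\id\otimes\id\otimes\omega)\alpha(x).
\]
Slicing \eqref{eq:coass} and its adjoint gives
\begin{equation}\label{eq:slice}
\delta(\omega\triangleright c)=p\,(\omega*\delta(c))=(\omega*\delta(c))\,p .
\end{equation}
In expressions like $\alpha(x)(1\otimes a)$, the element $a$ acts on the last leg. We call $\delta$ \emph{weakly continuous} if $[A^*\triangleright C]=C$, and \emph{regular} if $\alpha(\delta(C))(1\otimes A)\subseteq M(C\otimes A)\otimes A$. Regularity is automatic if $A$ is unital.

A \emph{dilation} of $\delta$ consists of a $C^*$-algebra $B$, an injective partial coaction $\delta_B$ on $B$ with $\delta_B(1)=1$, and an embedding $\iota\colon C\to B$ such that
\begin{equation}\label{eq:dilation}
\delta_B(\iota(c))(\iota(c')\otimes a)=(\iota\otimes\id)(\delta(c)(c'\otimes a))\qquad(c,c'\in C,\ a\in A).
\end{equation}
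It is \emph{minimal} if $\iota(C)$ and $A^*\triangleright\iota(C)$ generate $B$. Injectivity of $\delta_B$ is also used in \cite[Lemma 9.12]{kqt}. The proof of Theorem B does not depend on it.

\section{Minimal dilations}\label{sec:minimal}

Let $\delta$ be a partial coaction of a $C^*$-quantum group $(A,\Delta)$ on $C$. Inside $M(C\otimes A)$, consider the $C^*$-algebras
\[
\Glob_0(C):=C^*(A^**\delta(C)),\qquad \Glob(C):=C^*(\delta(C)\cup\Glob_0(C)).
\]
By \eqref{eq:slice}, $\delta(C)$ is an ideal in $\Glob(C)$, so that $\Glob(C)=\delta(C)+\Glob_0(C)$. This algebra is the only candidate for a minimal dilation:

\begin{proposition}\label{prop:unique}
Let $(B,\delta_B,\iota)$ be a minimal dilation of $\delta$. Then
\begin{equation}\label{eq:invariant}
\alpha(\Glob(C))(1\otimes A)\subseteq\Glob(C)\otimes A,
\end{equation}
and there is an isomorphism $\phi\colon B\to\Glob(C)$ with $\phi\iota=\delta$ that intertwines $\delta_B$ and $\alpha$. In particular, $\delta$ is injective and regular.
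\end{proposition}

\begin{proof}
By \eqref{eq:dilation} and minimality, $\iota(C)$ is an ideal in $B$. Let $r\colon B\to M(C)$ be the associated $*$-homomorphism and put $\phi=(r\otimes\id)\delta_B$. Then $\phi\iota=\delta$ by \eqref{eq:dilation}, and $\alpha\phi=(\phi\otimes\id)\delta_B$ by coassociativity. Hence $\phi(\omega\triangleright b)=\omega*\phi(b)$ and $\phi(B)=\Glob(C)$. Applying $\phi\otimes\id$ to $\delta_B(B)(1\otimes A)\subseteq B\otimes A$ gives \eqref{eq:invariant}.

To see that $\phi$ is injective, we argue as in \cite[Lemma 9.12]{kqt}. Let $b\in\ker\phi$ and $b'\in\iota(C)$, so that $\delta_B(b)(b'\otimes1)=0$. Applying $\delta_B\otimes\id$, we get $\delta_B(b)_{12}W_{23}^*\delta_B(b')_{12}=0$, and therefore
\[
\delta_B(b)(1\otimes\hat A)\delta_B(b')=0 .
\]
Since $\hat A$ acts nondegenerately, $bb'=0$. Moreover, $\delta_B(b)_{12}W_{23}\delta_B(b')_{12}W_{23}^*=0$, and this operator is the image of $(b\otimes1)\delta_B(b')$ under $\delta_B\otimes\id$. Thus $b$ annihilates both $\iota(C)$ and $A^*\triangleright\iota(C)$, whence $b=0$.
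\end{proof}

This proves Theorem A(1). We next show that the smaller algebra $\Glob_0(C)$ is invariant, whether or not $A$ has the slice map property.

\begin{proposition}\label{prop:smooth}
If $\delta$ is regular, then $\alpha(\Glob_0(C))(1\otimes A)\subseteq\Glob_0(C)\otimes A$.
\end{proposition}

\begin{proof}
Fix $c\in C$ and $b\in A$. The element $y=\alpha(\delta(c))(1\otimes b)$ lies in $M(C\otimes A)\otimes A$ and has its slices in $\Glob_0(C)$. Let $\mathcal T$ be the space of completely bounded maps $T\colon A\to A$ with $(\id\otimes T)(y)\in\Glob_0(C)\otimes A$. It contains the maps of finite rank, and it is closed under pointwise norm limits of nets with bounded cb-norms. We claim that it contains the maps
\[
T_{\nu,a}(m)=(\id\otimes\nu)(\Delta(m)(a\otimes1))\qquad(\nu\in A^*,\ a\in A).
\]
First let $\nu=\langle\xi,\pi(\cdot)\eta\rangle$, and regard $V$ as an operator on the Hilbert module $A\otimes H_\pi$. By \eqref{eq:V},
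\[
T_{\nu,a}(m)=(1\otimes\langle\xi|)V(1\otimes\pi(m))V^*(a\otimes\eta).
\]
Replace $\pi(m)$ by $q_i\pi(m)q_i$, where the $q_i$ are finite-rank projections increasing to $1$. This yields maps of finite rank with bounded cb-norms. They converge pointwise to $T_{\nu,a}$, because $1\otimes q_i\to1$ pointwise on $A\otimes H_\pi$. An arbitrary $\nu$ is the weak$^*$ limit of a bounded net of sums $\nu_i$ of such functionals, and $T_{\nu_i,a}\to T_{\nu,a}$ pointwise since $\Delta(m)(a\otimes1)\in A\otimes A$. The claim follows.

Now let $\omega\in A^*$, and write $\omega=\nu(\,\cdot\,a')$ by Cohen's factorization theorem. Then
\[
\alpha(\omega*\delta(c))(1\otimes a)=(\id\otimes\id\otimes\nu)\bigl((\id\otimes\Delta)(\alpha(\delta(c)))(1\otimes a\otimes a')\bigr).
\]
We approximate $a\otimes a'$ by sums of elements $\Delta(b)(b'\otimes1)$. Each of them contributes $(\id\otimes T_{\nu,b'})(\alpha(\delta(c))(1\otimes b))$, which lies in $\Glob_0(C)\otimes A$. So the asserted inclusion holds on a self-adjoint generating set, and it passes to products, sums and limits.
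\end{proof}

We obtain the following criterion for existence.

\begin{proposition}\label{prop:criterion}
If $\delta$ is injective and regular, and $\delta(C)\subseteq\Glob_0(C)$, then $(\Glob(C),\alpha,\delta)$ is a minimal dilation of $\delta$.
\end{proposition}

\begin{proof}
Put $B=\Glob(C)=\Glob_0(C)$. By Proposition \ref{prop:smooth}, $\alpha$ induces an injective $*$-homomorphism $\delta_B\colon B\to M(B\otimes A)$ with $\delta_B(B)(1\otimes A)\subseteq B\otimes A$ and
\begin{equation}\label{eq:coassB}
(\id\otimes\Delta)(\delta_B(b))(1\otimes1\otimes a)=(\delta_B\otimes\id)(\delta_B(b)(1\otimes a))\in\delta_B(B)\otimes A .
\end{equation}
Relation \eqref{eq:dilation} follows from \eqref{eq:coass}, and minimality holds by definition. It remains to check that $\delta_B$ is nondegenerate.

Let $\rho$ be a nondegenerate representation of $B$, and let $q\in\mathcal B(H_\rho)\bar\otimes A''$ be the projection onto the essential space of $(\rho\otimes\id)\delta_B$. By \eqref{eq:coassB}, $(1-q)_{12}W_{23}q_{12}=0$. Hence $(1-q)(1\otimes\hat A)q=0$, so $q$ commutes with $1\otimes\hat A$. As $A''\cap\hat A'=\C$, we get $q=q_0\otimes1$. Then $q_0\rho(\omega*b)=\rho(\omega*b)$ for all $\omega\in A^*$ and $b\in B$, and therefore $q_0=1$. Thus $(\rho\otimes\id)\delta_B$ is nondegenerate, and so is $(\rho\otimes\pi)\delta_B$.

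Finally, let $\rho\times\rho'$ be any nondegenerate representation of $B\otimes A$, and let $\xi$ be a vector annihilated by the image of $\delta_B(B)$. By \eqref{eq:V} and the adjoint of \eqref{eq:coassB}, the space $(\rho'\otimes\id)(V)^*(\xi\otimes H_\pi)$ is annihilated by $(\rho\otimes\pi)\delta_B(B)$. Hence $\xi=0$. It follows that $[\delta_B(B)(B\otimes A)]=B\otimes A$.
\end{proof}

\section{Compact quantum groups of Kac type}\label{sec:kac}

Let $(D,\Delta_D)$ be a compact $C^*$-quantum group of Kac type. Its Haar state $h$ is a faithful trace, and its antipode $S$ is a $*$-anti-automorphism. Let $D''$ be the weak closure of $D$ in the GNS representation of $h$. The trace-preserving conditional expectation onto $\Delta_D(D'')$, followed by $\Delta_D^{-1}$, is a normal, unital, completely positive map $E\colon D''\bar\otimes D''\to D''$. It is determined by $h(E(X)y)=(h\otimes h)(X\Delta_D(y))$ and satisfies
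\begin{equation}\label{eq:E}
E(X\Delta_D(y))=E(X)y,\qquad E(x\otimes a)=(\id\otimes\omega_a)\Delta_D(x),
\end{equation}
where $\omega_a=h(\,\cdot\,S(a))$. The second formula follows from the strong invariance relation $(h\otimes\id)(\Delta_D(x)(y\otimes1))=S((h\otimes\id)((x\otimes1)\Delta_D(y)))$.

Let $f\colon A\to D$ be a morphism of $C^*$-bialgebras and $\delta$ a partial coaction of $(A,\Delta)$ on $C$. Since $f$ is nondegenerate, $1\in f(A)$. Hence $\delta_D:=(\id\otimes f)\delta$ is a partial coaction with values in $C\otimes D$. We regard functionals on $D$ as functionals on $A$ via $f$.

\begin{lemma}\label{lem:Phi}
There is a completely positive map $\Phi\colon M(C)\otimes D\to M(C\otimes A)$ such that
\[
\Phi(c\otimes a)=\omega_a*\delta(c),\qquad\Phi(Y\delta_D(c'))=\Phi(Y)\delta(c')
\]
for all $c\in M(C)$, $a\in D$, $c'\in C$ and $Y\in M(C)\otimes D$.
\end{lemma}

\begin{proof}
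The map $\beta=(\id\otimes\id\otimes f)\alpha$ on $M(C\otimes A)$ is injective, being implemented by $(\id\otimes f)(W)$, and $(\beta\otimes\id)\beta=(\id\otimes\Delta_D)\beta$. Represent $C\otimes A$ faithfully and nondegenerately, and put
\[
\Phi'(Y)=(\id\otimes E)(\beta\delta\otimes\id)(Y).
\]
By \eqref{eq:E}, $\Phi'(c\otimes a)=\beta(\omega_a*\delta(c))$, so we may define $\Phi=\beta^{-1}\Phi'$. By \eqref{eq:coass},
\[
(\delta\otimes\id)(Y\delta_D(c'))=(\delta\otimes\id)(Y)\,\beta(\delta(c')).
\]
Applying $\beta\otimes\id$ and then $\id\otimes E$, we get $\Phi'(Y\delta_D(c'))=\Phi'(Y)\beta(\delta(c'))$.
\end{proof}

\begin{proposition}\label{prop:ideal}
Suppose that $\delta$ is injective, and let $z=h\triangleright1\in M(C)$. Then:
\begin{enumerate}
\item $z$ is central, $zc\neq0$ for every non-zero $c\in C$, and $\delta_D$ is injective;
\item $[D^*\triangleright C]=[zC]$, and $\delta$ maps this ideal into $\Glob_0(C)$.
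\end{enumerate}
\end{proposition}

\begin{proof}
(1) Lemma \ref{lem:Phi} and \eqref{eq:slice} give
\begin{equation}\label{eq:key}
\Phi(\delta_D(c))=(h*p)\delta(c)=\delta(zc)\qquad(c\in C).
\end{equation}
Taking adjoints, we see that $z$ is central. Suppose that $0\le c\le1$ and $zc=0$, and let $y=h*\delta(c)$. Since $0\le y\le h*p$, we have $y\delta(c)=0$. Invariance of $h$ gives $\beta(y)=y\otimes1$, so $y^2=h*(y\delta(c))=0$. As $h$ is faithful, $\beta(\delta(c))=0$ and hence $c=0$. Injectivity of $\delta_D$ now follows from \eqref{eq:key}.

(2) Since $\delta_D(c)\in C\otimes D$, relation \eqref{eq:key} shows that
\[
\delta(zC)\subseteq[D^**\delta(C)]\subseteq\Glob_0(C).
\]
Multiplying by $p$, we find $zC\subseteq[D^*\triangleright C]$. Conversely, let $y=(\id\otimes h)(\delta_D(c)(1\otimes a))$ with $c\in C$ and $a\in D$. Then $yy^*\le\|a\|^2\|c\|^2z$, so $y=\lim_{t\downarrow0}z(z+t)^{-1}y\in[zC]$. Such elements span a dense subspace of $[D^*\triangleright C]$, because $h$ is faithful.
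\end{proof}

We can now prove Theorem A(4).

\begin{theorem}\label{thm:kac}
A partial coaction $\delta$ of a compact $C^*$-quantum group of Kac type has a minimal dilation if and only if it is injective and weakly continuous.
\end{theorem}

\begin{proof}
We take $D=A$ and $f=\id$. The conditions are sufficient by Propositions \ref{prop:ideal}(2) and \ref{prop:criterion}.

Conversely, suppose that a minimal dilation exists. By Proposition \ref{prop:unique}, $\delta$ is injective and the dilation is $\Glob(C)$. Proposition \ref{prop:ideal}(2) applies to the coaction on $\Glob(C)$ with $z=1$, and yields $\Glob(C)=[A^**\Glob(C)]$. By Proposition \ref{prop:smooth}, the right-hand side lies in $\Glob_0(C)$. Multiplication by $p$ is a $*$-homomorphism of $\Glob(C)$ onto $\delta(C)$, so \eqref{eq:slice} shows that $A^*\triangleright C$ generates $C$. Since $[A^*\triangleright C]$ is an ideal, it equals $C$.
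\end{proof}

\section{Partial coactions of discrete groups}\label{sec:discrete}

For the dual of a discrete group $\Gamma$, weak continuity turns out to be automatic. The reason is that the Fourier coefficients of $\delta(1)$ are locally supported on amenable subgroups.

Let $\delta$ be an injective partial coaction of $A=C^*_r(\Gamma)$ on $C$. For $g\in\Gamma$ and $c\in M(C)$, put
\[
P_g(c)=(\id\otimes h)(\delta(c)(1\otimes\lambda_g^*)),\qquad p_g=P_g(1),\qquad r_g=p_g^*p_g .
\]
Then $p_g^*=p_{g^{-1}}$ and $z=p_e$, and Bessel's inequality gives $\sum_gP_g(c)^*P_g(c)\le P_e(c^*c)$. Equation \eqref{eq:slice} reads $\delta(P_g(c))=p(P_g(c)\otimes\lambda_g)=(P_g(c)\otimes\lambda_g)p$. Comparing coefficients, we obtain
\begin{equation}\label{eq:fourier}
P_e(P_g(c))=p_g^*P_g(c),\qquad p_kP_g(c)=P_g(c)p_{g^{-1}kg}\qquad(g,k\in\Gamma).
\end{equation}
Consequently, each $p_k$ commutes with $P_e(c)$ and with every $r_g$, and
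\begin{equation}\label{eq:conj}
r_g=r_{g^{-1}},\qquad r_gr_k=r_gr_{g^{-1}kg}.
\end{equation}

\begin{lemma}\label{lem:FC}
Let $d\in C$ with $0\le d\le1$. There is a $t\in(0,1)$ with the following property: every character $\phi$ of the commutative $C^*$-algebra generated by $1$, $z$, $P_e(d)$ and all $r_g$ with $\phi(z)<t$ satisfies $\phi(P_e(d))\le\phi(z)/2$.
\end{lemma}

\begin{proof}
The elements $a=(\chi\otimes\id)\delta(d)$, where $\chi$ is a positive functional on $C$ of norm at most one, form a relatively compact set of positive elements of $A$. As $h$ is faithful, we can choose $t$ such that $h(a)<t$ implies $\|a\|\le1/2$ for all of them.

Let $\phi$ be a character with $\phi(z)<t$, and extend it to a state on $M(C)$. Since $P_e(d)\le z$, we may assume that $\phi(z)>0$. Take $\chi=\phi\circ P_e/\phi(z)$ and the corresponding $a$. By \eqref{eq:fourier}, the Fourier coefficients of $a$ are
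\[
a_g=\phi(p_g^*P_g(d))/\phi(z).
\]
In particular, $h(a)=\phi(P_e(d))<t$, so $\|a\|\le1/2$. By the Cauchy--Schwarz and Bessel inequalities, $(a_g)_g$ is absolutely summable and vanishes outside $\Sigma=\{g:\phi(r_g)>0\}$. Moreover,
\[
\phi(z)\sum_ga_g=\phi\bigl((\id\otimes h)(p\,\delta(d))\bigr)=\phi(P_e(d)).
\]
Here the first equality is checked with an element $c\otimes\lambda_g$ in place of $\delta(d)$, and extends to $C\otimes A$ by the same two inequalities.

By \eqref{eq:conj}, the summable function $k\mapsto\phi(r_k)$ is invariant under conjugation by the subgroup $\Gamma_0$ generated by $\Sigma$. So each element of $\Sigma$, and hence each element of $\Gamma_0$, has a finite conjugacy class in $\Gamma_0$. Groups with finite conjugacy classes are amenable, so the trivial representation of $\Gamma_0$ is continuous for the reduced norm. Therefore $\phi(P_e(d))/\phi(z)=\sum_ga_g\le\|a\|\le1/2$.
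\end{proof}

\begin{proposition}\label{prop:automatic}
Every injective partial coaction of $C^*_r(\Gamma)$ is weakly continuous.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:ideal}, we have to show that $C=[zC]$. Let $c\in C$ and $\varepsilon>0$. Since $\delta(c)\in C\otimes A$, there is a $d\in C$ with $0\le d\le1$ and $\delta(c)^*((1-d)\otimes1)\delta(c)\le\varepsilon$. We apply the map $\Phi$ of Lemma \ref{lem:Phi} with $f=\id$ and compress by $p$. By \eqref{eq:slice} and injectivity of $\delta$, this gives
\[
c^*(z-P_e(d))c\le\varepsilon z .
\]
Choose $t$ as in Lemma \ref{lem:FC}, and a continuous $\kappa\colon[0,1]\to[0,1]$ with $\kappa(0)=1$ that vanishes on $[t,1]$. Then $\kappa(z)^2(z-P_e(d))\ge\frac12\kappa(z)^2z$. As $z$ is central, $z\kappa(z)^2c^*c\le2\varepsilon z$. Since $z$ has zero annihilator, $\|\kappa(z)c\|^2\le2\varepsilon$. But $c-\kappa(z)c\in[zC]$, and $\varepsilon$ was arbitrary.
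\end{proof}

Together with Proposition \ref{prop:unique}, the next theorem gives parts (2) and (3) of Theorem A.

\begin{theorem}
Let $(A,\Delta)$ be a $C^*$-quantum group with a morphism of $C^*$-bialgebras to $D=C^*_r(\Gamma)$. Then every injective, regular partial coaction $\delta$ of $(A,\Delta)$ has a minimal dilation.
\end{theorem}

\begin{proof}
The partial coaction $\delta_D$ is injective by Proposition \ref{prop:ideal}(1), and hence weakly continuous by Proposition \ref{prop:automatic}. Proposition \ref{prop:ideal}(2) gives $\delta(C)\subseteq\Glob_0(C)$, so Proposition \ref{prop:criterion} applies.
\end{proof}

\section{A regular partial coaction without minimal dilation}\label{sec:slice}

We now prove Theorem B(1). The quantum group will consist of an even and an odd part, and the partial coaction will be supported on the even part. The key is a sequence $x=(x_n)_n$ whose coproducts tend strictly to zero on the even part but not on the odd part, although all their slices tend to zero.

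\subsection*{The quantum group}
By \cite[Theorem 4]{osajda}, there is a finitely generated group $\Gamma$ whose Cayley graph contains an expander. So we have finite sets $Y_n\subseteq\Gamma$ with $|Y_n|\to\infty$, and connected graphs on them whose Laplacians $\mathcal L_n$ have a uniform spectral gap, such that $y'y^{-1}$ lies in a fixed finite set whenever $y$ and $y'$ are adjacent.

Let $F=\langle t_0,t_1,t_2\mid t_i^2=1\rangle$, and let $\Z/3$ permute the generators cyclically. The compact group $K=\prod_\Gamma\Z/3$ acts coordinatewise on the discrete group $\Lambda=\bigoplus_\Gamma F$; we write this action as $\mu\mapsto{}^k\mu$. Put
\[
G=\bigl((\Lambda\rtimes K)\times(\Lambda\rtimes K)\bigr)\rtimes(\Gamma\times\{1,\varsigma\}),
\]
where $\Gamma$ shifts the coordinates in both factors and $\varsigma$ exchanges the factors. Consider the subgroups
\[
N=\Lambda^2\rtimes\Gamma,\qquad G_1=(\Lambda^2\rtimes(K\times0))\rtimes\Gamma,\qquad L=L_0\sqcup L_1,
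\]
where $L_i=\{(k,k)\varsigma^i:k\in K\}$. Then $N$ is discrete, $L$ is compact, and multiplication $L\times G_1\to G$ is a homeomorphism. For $g\in G_1$ and $l\in L$, write $gl=(g\cdot l)\,g|_l$ with $g\cdot l\in L$ and $g|_l\in G_1$. For $\mu\in\Lambda^2$ and $\gamma\in\Gamma$, we have
\[
\mu\cdot l=l,\qquad\mu|_l=l^{-1}\mu l,\qquad\gamma\cdot l=\gamma l\gamma^{-1},\qquad\gamma|_l=\gamma .
\]
We identify $K$ with $K\times0$. This group acts \emph{trivially on $L_0$ and by translation on $L_1$}, because $(m,0)(k,k)\varsigma=(k+m,k+m)\varsigma(-m,0)$.

The bicrossed product construction \cite{vv}, \cite[\S3]{bsv} turns $A=C(L)\rtimes_rG_1$ into a locally compact quantum group. We flip the comultiplication of \cite{bsv}. In terms of the canonical unitaries $u_g\in M(A)$, it is then given by
\[
\Delta(f)(l',l)=f(ll')\quad(f\in C(L)),\qquad\Delta(u_g)=(1\otimes u_g)w_g\quad(g\in G_1),
\]
where $w_g\in M(A\otimes C(L))$ is the function $l\mapsto u_{g|_l}$.

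The characteristic functions $e_i$ of $L_i$ are central in $M(A)$, and $\Delta(e_0)=e_0\otimes e_0+e_1\otimes e_1$. For a finite set $\Omega\subseteq\Gamma$, let $p_\Omega\in A$ be the average of $u$ over the compact open subgroup $\{k\in K:k|_\Omega=0\}$ of $G_1$. These projections form an approximate unit for $A$, and $u_\gamma p_\Omega u_\gamma^*=p_{\gamma\Omega}$ for $\gamma\in\Gamma$.

The unital subalgebra $P=C(L)\rtimes_rN$ of $M(A)$ satisfies $\Delta(P)\subseteq P\otimes P$. Its canonical state, given by $\tau(f)=\int_Lf$ and $\tau(fu_g)=0$ for $g\ne1$, is faithful. By the formulas above,
\begin{equation}\label{eq:tau}
(\id\otimes\tau)\Delta(y)=\tau(y)1=(\tau\otimes\id)\Delta(y)\qquad(y\in P).
\end{equation}
Let $P_0=e_0P$, and put $\Delta_i(y)=(e_i\otimes e_i)\Delta(y)$ for $y\in P_0$.

We define a unitary representation $v$ of $\Lambda\rtimes\Gamma$ in $P_0$. For $\gamma\in\Gamma$, let $v_\gamma=e_0u_\gamma$. For $\mu\in\Lambda$, let $v_\mu$ be the locally constant function $(k,k)\mapsto u_{({}^k\mu,1)}$ on $L_0$. Then $\Delta_i(v_\gamma)=e_iu_\gamma\otimes e_iu_\gamma$, and $\Delta_i(v_\mu)$ is the function
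\begin{equation}\label{eq:lamp}
\bigl((k',k')\varsigma^i,(k,k)\varsigma^i\bigr)\longmapsto u_{\varsigma^i({}^{k'}\mu,1)\varsigma^i}\otimes u_{({}^{k+k'}\mu,1)}
\end{equation}
on $L_i\times L_i$. Since $K$ acts on $L_1$ by translation, $\Delta_1(v_\mu)$ commutes with $1\otimes u_m$ for all $m\in K$. Hence
\begin{equation}\label{eq:commute}
1\otimes p_\emptyset\ \text{ commutes with }\ \Delta_1(v_g)\ \text{ for all } g\in\Lambda\rtimes\Gamma .
\end{equation}

\subsection*{The sequence $x$}
Let $\mathcal M=\prod_nM_{Y_n}(\C)$ and $R=\mathcal M\otimes P_0$. We regard elements of $R$, and of its tensor products with other algebras, as sequences indexed by $n$. Denote by $J\subseteq R$ the ideal of null sequences, and let
\[
\delta=\id\otimes\Delta_0\colon R\to R\otimes P_0 .
\]
By \eqref{eq:tau}, $(\id\otimes\id\otimes\tau)\delta(c)=(\id\otimes\tau)(c)\otimes e_0$, so $\delta$ is injective.

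For $j\in\Gamma$, let $t(j)\in\Lambda$ be the generator $t_0$ placed at the coordinate $j$. Let $q_n\in M_{Y_n}(\C)$ be the projection onto the constant vectors, and put
\[
U_n=\sum_{y\in Y_n}e_{yy}\otimes v_y,\qquad m_n=\frac1{|Y_n|}\sum_{j\in Y_n^{-1}}v_{t(j)} .
\]
Let $\theta=2\sqrt2/3<1$, and fix a continuous $\psi\colon[-1,1]\to[0,1]$ with $\psi(1)=1$ that vanishes on $[-1,\theta]$. We define
\[
x_n=U_n(q_n\otimes\psi(m_n))U_n^*.
\]

\begin{lemma}\label{lem:x}
The sequence $x=(x_n)_n$ lies in $R$, and:
\begin{enumerate}
\item $\|x_n\|=1$ and $\|(\id\otimes\tau)(x_n)\|\le1/|Y_n|$ for all $n$;
\item $\|\delta(x_n)(1\otimes a)\|\to0$ for every $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $(U_n(\mathcal L_n\otimes e_0)U_n^*)_n$ involves only finitely many $v_\gamma$, with bounded coefficients, and so it lies in $R$. By the spectral gap, its kernel projection $Q=(U_n(q_n\otimes e_0)U_n^*)_n$ lies in $R$ too. The $n$th term of $Q(1\otimes v_{t(1)})Q$ is $U_n(q_n\otimes m_n)U_n^*$. Hence $x=\psi(Q(1\otimes v_{t(1)})Q)\in R$.

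(1) The projection $\prod_{j\in Y_n^{-1}}\frac12(e_0+v_{t(j)})$ has a non-zero value under $\tau$, so $1$ lies in the spectrum of $m_n$. The entries of $(\id\otimes\tau)(x_n)$ are $|Y_n|^{-1}\tau(v_y\psi(m_n)v_{y'}^*)$, and they vanish for $y\ne y'$.

(2) We may assume that $a=p_\Omega$. Write $s_j=\Delta_0(v_{t(j)})$ and $s=\Delta_0(m_n)$. Moving $p_\Omega$ past $\delta(U_n)^*$, we get
\[
\|\delta(x_n)(1\otimes p_\Omega)\|\le\max_{y\in Y_n}\|\psi(s)(1\otimes p_{y^{-1}\Omega})\| .
\]
Fix $y$, and let $Z=Y_n^{-1}\setminus y^{-1}\Omega$. Let $r_j$ be the average of $e_0\otimes e_0u_m$ over all $m$ in the $j$th factor of $K$, and let $r=\prod_{j\in Z}r_j$. Since $r\ge e_0\otimes e_0p_{y^{-1}\Omega}$, it suffices to estimate $\|\psi(s)r\|$.

As $K$ acts trivially on $L_0$, formula \eqref{eq:lamp} shows that $r_j$ commutes with $s_{j'}$ for $j'\ne j$, and that
\[
\|r_js_jr_j\|\le\tfrac13\|\lambda_{t_0}+\lambda_{t_1}+\lambda_{t_2}\|_{C^*_r(F)}=\theta .
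\]
The last equality is the value of the spectral radius of the $3$-regular tree \cite{kesten}. So $b=|Y_n|^{-1}\sum_{j\in Z}r_js_jr_j$ commutes with $r$, and $\psi(b)=0$. For $j\in Z$, the operators $(1-r_j)s_jr$ have mutually orthogonal ranges. Therefore
\[
\|sr-rb\|\le\frac1{|Y_n|}\Bigl\|\sum_{j\in Z}(1-r_j)s_jr\Bigr\|+\frac{|\Omega|}{|Y_n|}\le\frac1{|Y_n|^{1/2}}+\frac{|\Omega|}{|Y_n|}.
\]
Approximating $\psi$ by polynomials, we conclude that $\|\psi(s)r\|=\|\psi(s)r-r\psi(b)\|$ tends to $0$ as $n\to\infty$, uniformly in $y$.
\end{proof}

\subsection*{The partial coaction}
Let $C_1=C^*(x)+J$ and $C=\C1+C_1\subseteq R$. Since $J$ is an essential ideal of $C$, multipliers of $C\otimes A$ and of $C\otimes A\otimes A$ may again be regarded as sequences.

\begin{proposition}\label{prop:example}
The map $\delta$ restricts to an injective, regular partial coaction of $(A,\Delta)$ on $C$.
\end{proposition}

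\begin{proof}
We have $\delta(1)=1\otimes e_0$, and Lemma \ref{lem:x}(2) gives
\begin{equation}\label{eq:null}
\delta(C_1)(1\otimes A)\subseteq J\otimes A .
\end{equation}
So $\delta$ defines an injective $*$-homomorphism $C\to M(C\otimes A)$ with $\delta(C)(1\otimes A)\subseteq C\otimes A$. It is strict because $C$ is unital. With $\Delta^{(2)}=(\Delta\otimes\id)\Delta$, we have
\begin{equation}\label{eq:alpha}
\alpha(\delta(c))=(1\otimes e_0\otimes1\otimes1)(\id\otimes\Delta^{(2)})(c)\in R\otimes P\otimes P,
\end{equation}
and both sides of \eqref{eq:coass} are equal to $(1\otimes e_0\otimes e_0\otimes e_0)(\id\otimes\Delta^{(2)})(c)$.

The regularity condition clearly holds for $c=1$. Let $c\in C_1$, $a\in A$ and
\[
X=\alpha(\delta(c))(1\otimes a)\in(R\otimes P)\otimes A.
\]
By \eqref{eq:null} and nondegeneracy of $\Delta$, multiplying $X$ on either side by an element of $1_R\otimes A\otimes A$ gives a null sequence. Since the last leg of $X$ lies in $A$, the same is true for elements of $1_R\otimes A\otimes1$. Put $w=(1\otimes(1-p_{\Omega_n}))_n$, where the finite sets $\Omega_n$ increase to $\Gamma$. If they increase slowly enough, then $X-(w\otimes1)X(w\otimes1)$ is a null sequence. It therefore lies in $(J\otimes M(A))\otimes A\subseteq M(C\otimes A)\otimes A$.

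On the other hand, $w(C\otimes A)\subseteq J\otimes A$. So $y\mapsto wyw$ is a completely positive map from $R\otimes P$ to $M(C\otimes A)$, and $(w\otimes1)X(w\otimes1)$ lies in $M(C\otimes A)\otimes A$ as well.
\end{proof}

\begin{theorem}
The partial coaction of Proposition \ref{prop:example} has no minimal dilation.
\end{theorem}

\begin{proof}
We first show that $\omega*\delta(c)\in J\otimes P$ for all $c\in C_1$ and $\omega\in A^*$. By Lemma \ref{lem:x}(1) and the inequalities $0\le x^k\le x$, the map $\id\otimes\tau$ sends $C_1$ to null sequences. Let $b\in P$. By \eqref{eq:tau}, \eqref{eq:alpha} and the Cauchy--Schwarz inequality, the slice of $\alpha(\delta(c_n))$ by $\tau(b^*\,\cdot\,)$ has norm at most $\|b\|\,\|(\id\otimes\tau)(c_n^*c_n)\|^{1/2}$, which tends to $0$. These functionals separate the points of $P$, so the claim follows.

Since $\omega*\delta(1)$ is a linear combination of $1\otimes e_0$ and $1\otimes e_1$, and $(1\otimes e_1)\delta(C)=0$, we obtain
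\[
(1\otimes e_1)\Glob(C)\subseteq\C(1\otimes e_1)+J\otimes P .
\]
Suppose that a minimal dilation exists. By \eqref{eq:invariant}, the element
\[
X=(1_R\otimes e_1\otimes1)\,\alpha(\delta(x))\,(1\otimes p_\emptyset)
\]
is then the sum of a null sequence and an element $1_R\otimes e_1\otimes a$ with $a\in A$. All slices of $X$ are null sequences, so $a=0$ and $\|X_n\|\to0$.

However, $X_n=(\id\otimes\nu)(x_n)$, where $\nu$ is defined on the $C^*$-algebra generated by the $v_g$ by
\[
\nu(y)=\Delta^{(2)}(y)(1\otimes e_1\otimes e_1p_\emptyset)=(1\otimes e_1\otimes1)(\Delta\otimes\id)\bigl(\Delta_1(y)(1\otimes p_\emptyset)\bigr).
\]
This map is a $*$-homomorphism by \eqref{eq:commute}. It is injective, because $(\tau\otimes\id\otimes\id)\nu(y)=\tau(y)\,e_1\otimes e_1p_\emptyset$, where $\tau$ is faithful and $e_1p_\emptyset\ne0$. Hence $\|X_n\|=\|x_n\|=1$ for all $n$, a contradiction.
\end{proof}

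\begin{remark}
The inclusion of $C$ into $\mathcal M\otimes P$, equipped with the coaction $\id\otimes\Delta$, is a dilation of $\delta$. So the statement that every dilation contains a minimal one \cite[Proposition 9.5]{kqt} also fails without the slice map property. Note that $\delta$ is not weakly continuous, since $[A^*\triangleright C]\subseteq\C1+J$.
\end{remark}

\section{A counital partial coaction that is not regular}\label{sec:regular}

It remains to prove Theorem B(2). Let $O=\prod_{n\ge1}\mathbb F_{3^n}$, and let $K$ now denote the group of units of this compact ring. Then $K$ has positive Haar measure in $O$, and the Haar measure of $K$ is the normalized restriction of that of $O$. The group $G=\hat O\rtimes K$ is amenable. We have $A=C^*_r(G)=C(O)\rtimes K$, with
\[
\Delta(f)(v,w)=f(v+w),\qquad\Delta(u_k)=u_k\otimes u_k .
\]
Restriction of functions to $K$ gives a surjection $\rho$ from $A$ onto $C:=C(K)\rtimes K=\mathcal K(L^2(K))$, with kernel $C_0(O\setminus K)\rtimes K$.

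For $w\in O$, let $p(w)$ be multiplication by the characteristic function $v\mapsto1_K(v+w)$ on $L^2(K)$. This projection depends strongly continuously on $w$, so $p\in M(C\otimes C(O))\subseteq M(C\otimes A)$. Moreover, $p$ commutes with $(\rho\otimes\id)\Delta(A)$ and annihilates $(\rho\otimes\id)\Delta(\ker\rho)$. Hence
\[
\delta(\rho(a))=p\,(\rho\otimes\id)\Delta(a)\qquad(a\in A)
\]
defines a strict $*$-homomorphism with $\delta(1)=p$ and $\delta(C)(1\otimes A)\subseteq C\otimes A$.

\begin{proposition}
The map $\delta$ is a counital partial coaction. It is not regular and has no minimal dilation.
\end{proposition}

\begin{proof}
Extend functions $g\in L^\infty(K)\subseteq M(C)$ by zero to $O$. Then $\delta(g)$ is multiplication by $(v,w)\mapsto g(v+w)$. For $g\in C(K)$ this holds by definition. In general, we approximate $g$ boundedly in $L^2$ by continuous functions; the translates converge in $L^2$ uniformly in $w$, so both sides converge strictly. It follows that $(\delta\otimes\id)(p)$ and $(p\otimes1)\alpha(p)$ are both given by $1_K(v+w)1_K(v+w+w')$. Together with coassociativity of $\Delta$, this yields \eqref{eq:coass}. Since $p(0)=1$, the partial coaction $\delta$ is counital.

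Let $m=\int_Ku_k\,dk\in A$ and $c=\rho(m)$. Let $w_N\in O$ have the coordinates $0$ for $n\le N$ and $1$ for $n>N$. The constant function on the orbit $Kw_N$ defines a vector state $\omega_N$ on $A$ with $\omega_N(fu_k)=\int_Kf(k'w_N)\,dk'$. Put
\[
\Psi_N(v)=\int_K1_K(v+kw_N)\,dk\qquad(v\in O).
\]
This function is $K$-invariant. It is continuous, being a product of functions of the single coordinates whose $n$th factor, for $n>N$, is within $(3^n-1)^{-1}$ of $1$. Slicing $\alpha(\delta(c))=\alpha(p)\int_Ku_k\otimes u_k\otimes u_k\,dk$, we find
\[
\omega_N*\delta(c)=(\rho\otimes\id)\Delta(\Psi_Nm).
\]
By Fell's absorption principle, $(\rho\otimes\id)\Delta$ is isometric. For $N<N'$, we have $\Psi_N(1-w_N)=1$ and $\Psi_{N'}(1-w_N)=0$. Hence
\[
\|\omega_N*\delta(c)-\omega_{N'}*\delta(c)\|=\|\Psi_N-\Psi_{N'}\|_\infty=1 .
\]
Since $\omega_N(m)=1$, the elements $\omega_N*\delta(c)$ are slices of $\alpha(\delta(c))(1\otimes m)$ by states. If $\delta$ were regular, they would form a relatively compact set. So $\delta$ is not regular, and by Proposition \ref{prop:unique} it has no minimal dilation.
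\end{proof}

\end{document}
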